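\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem*{hypN}{Hypothesis N}
\newtheorem*{hypA}{Hypothesis A}
\numberwithin{equation}{section}
\newcommand{\ud}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\bv}{\mathbf v}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\sT}{\mathsf T}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title[Sharp MDP for multiscale SPDE]{Sharp moderate deviation principles for multiscale stochastic partial differential equations with limits on graphs}
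\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15, 60F10, 35R02, 35B25}
\keywords{Stochastic partial differential equation, metric graph, moderate deviation principle, narrow domain, fast advection}

\begin{abstract}
This paper concerns stochastic reaction-diffusion equations on narrow domains or with fast incompressible advection, whose limits are equations on metric graphs. We first prove large and moderate deviation principles around the noiseless multiscale solution. They hold for every joint limit of the noise intensity $\epsilon$ and the multiscale parameter $\delta$, and need no compact embedding. We then determine when the moderate deviation principle holds around the solution on the graph, a question left open by Cui and Sheng. Suppose that this solution has different slopes along the two branches at some vertex. At the deviation scale $\sqrt\epsilon\lambda(\epsilon)$, the principle holds with the rate function of the graph if and only if $\delta^\beta=o(\sqrt\epsilon\lambda(\epsilon))$. Here $\beta=1$ for generic narrow domains and arbitrary initial data, and $\beta=1/2$ for fast advection and regular initial data on the graph. At the critical scaling the rate function is translated by an explicit corrector. Beyond it there is no deviation principle with a good rate function.
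\end{abstract}

\maketitle

\section{Introduction}
A stochastic partial differential equation (SPDE) on a metric graph is the natural reduced model for a noisy reaction-diffusion system with one fast and one slow spatial direction. Cerrai and Freidlin derived such reductions for narrow channels \cite{CF17} and for planar incompressible flows \cite{CF19}. In both cases one starts from
\begin{equation}\label{eq:multi}
\partial_tu_\delta^\epsilon=L_\delta u_\delta^\epsilon+b(u_\delta^\epsilon)+\sqrt\epsilon\,g(u_\delta^\epsilon)\partial_t\mathcal W,\qquad u_\delta^\epsilon(0)=\fu,
\end{equation}
on a domain $D\subset\R^2$. The operator $L_\delta$ generates a diffusion which moves rapidly along the level sets of a function $\HH$. As $\delta\to0$, the solution approaches that of
\begin{equation}\label{eq:graph}
\partial_t\bar u^\epsilon=\bar L\bar u^\epsilon+b(\bar u^\epsilon)+\sqrt\epsilon\,g(\bar u^\epsilon)\partial_tP\mathcal W,\qquad \bar u^\epsilon(0)=P\fu,
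\end{equation}
on the graph $\Gamma$ of connected components of these level sets. Here $P$ averages over the components. We write $\bar u=\bar u^0$.

Cerrai and Hsu \cite{CH24} proved a large deviation principle (LDP) for narrow channels with additive noise, when $\delta$ is a power of $\epsilon$. Cui and Sheng \cite{CS25} treated multiplicative noise in both models, under a compact embedding hypothesis. They obtained an LDP and a moderate deviation principle (MDP) for \eqref{eq:graph}, and an LDP for \eqref{eq:multi} along $\delta=\psi(\epsilon)\to0$. They left open the MDP for \eqref{eq:multi}, that is, the LDP for
\begin{equation}\label{eq:U}
U^\epsilon=\frac{u^\epsilon_{\psi(\epsilon)}-\bar u}{r(\epsilon)},\qquad r(\epsilon)=\sqrt\epsilon\lambda(\epsilon)\to0,\quad\lambda(\epsilon)\to\infty .
\end{equation}
The closest later work known to us is that of Su and Zhou \cite{SZ26}. They prove an MDP on the product $\Gamma\times(0,1)$, for an additive noise which may be rougher than ours. In that geometry $\bar u$ solves the noiseless channel equation exactly, and every $\psi$ is allowed. This is no longer so in a planar domain, where the error made at the vertices turns out to decide the question.

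The purpose of this paper is to find the exact range of validity of the MDP for \eqref{eq:multi}. We first center at $u^0_{\psi(\epsilon)}$, and prove the LDP and the MDP for every $\psi$ (Theorem \ref{thm:dev}). This contains the three main theorems of \cite{CS25}. It also removes their compactness hypothesis, the extra integrability of $\fu$, and the H\"older continuity of $b'$. Next, $U^\epsilon$ satisfies an LDP exactly when the deterministic centering error converges at the scale $r(\epsilon)$ (Theorem \ref{thm:crit}). Our main effort goes into the expansion
\[
u_\delta^0=\bar u+\delta^\beta w+o(\delta^\beta),\qquad \beta=1\ \text{(narrow domain)},\quad\beta=\tfrac12\ \text{(fast advection)},
\]
in which $w$ solves the linearized equation on $\Gamma$ with explicit jumps at the vertices (Theorem \ref{thm:exp}). The sharp threshold $\psi(\epsilon)^\beta\asymp r(\epsilon)$ and the rate function at the threshold follow (Theorem \ref{thm:sharp}).

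Several ingredients have a history. We use the weak convergence method of \cite{BD00,MSZ21}. For a fixed equation, compact embeddings are known to be avoidable in this method \cite{RZ08,Li10}. Squeezed domains with holes were studied in \cite{PR01}. For fattened graphs, sharp resolvent estimates are given in \cite{CEK22} and improved Kirchhoff conditions in \cite{JS08}. The conformal map in section \ref{S:ND} is the classical one for a bifurcated waveguide. Layers of width $\delta^{1/2}$ along separatrices are familiar from cellular flows \cite{Ch79,FP94,NPR05}, where Soward \cite{So87} solved the layer equation by the Wiener--Hopf method. The factorization in our appendix, and the resulting constant, appear at a formal level in the double-well Kramers problem of Mel'nikov and Meshkov \cite{MM86}. The factor $|\zeta(1/2)|/\sqrt{2\pi}$ is also Siegmund's overshoot constant \cite{Si79}.

Sections \ref{S:Pre} and \ref{S:MR} contain the setting and the results. The estimates at the vertices are proved for narrow domains in section \ref{S:ND} and for fast advection in section \ref{S:FA}. The theorems are deduced from them in section \ref{S:Pf}.

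\section{Preliminaries}\label{S:Pre}
Constants $c,C>0$ do not depend on $\epsilon$, on $\delta$, or on the resolvent parameter $\mu$. The letter $\Lambda$ stands for a quantity $C|\log\delta|^C$. All three may change from line to line, and $\delta$ is always small. We write $S*f(t)=\int_0^tS(t-s)f(s)\ud s$.

\subsection{Diffusion process on graph}
Let $C_k(z)$ be the connected components of $\{\HH=z\}$. Collapsing each of them to a point gives a graph $\Gamma$, with finitely many edges $I_k$ parametrized by $z$. On $I_k$,
\[
\bar Lf=\frac{(\alpha_kf')'}{2T_k},\qquad \alpha_k(z)=\int_{C_k(z)}|\nabla\HH|\,\ud l,\qquad T_k(z)=\int_{C_k(z)}\frac{\ud l}{|\nabla\HH|}.
\]
Let $d_kf(O)$ be the derivative at a vertex $O$ along $I_k$, directed away from $O$. At interior vertices one imposes continuity and $\sum_k\alpha_k(O)d_kf(O)=0$. At finite exterior vertices one imposes $\alpha_kf'\to0$.

We identify functions on $\Gamma$ with their pullbacks to $D$. We fix a positive function $\gamma$ on $\Gamma$ which is bounded and integrable over $D$. Theorems \ref{thm:dev} and \ref{thm:crit} are abstract, and the other results concern the following two models.

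\begin{hypN}[narrow domain, $\beta=1$]
The domain $D$ is bounded, connected and smooth, $\HH(x)=x_1$, and $\gamma=1$. The operator is $L_\delta=\frac12(\partial_1^2+\delta^{-2}\partial_2^2)$ with conormal Neumann conditions. The critical points of $x_1|_{\partial D}$ are nondegenerate and have distinct values.
\end{hypN}

\begin{hypA}[fast advection, $\beta=1/2$]
Here $D=\R^2$ and $L_\delta=\frac12\Delta+\delta^{-1}\bv\cdot\nabla$, with $\bv=\nabla^\perp\HH$. The function $\HH\in\mathcal C^4$ has bounded Hessian and minimum $0$. It has finitely many critical points, which are nondegenerate and have distinct values. For large $|x|$ we have $\HH\ge c|x|^2$, $|\nabla\HH|\ge c|x|$ and $\Delta\HH\ge c$. The weight $\gamma$ is a $\mathcal C^1$ function of $\HH$ with $|\nabla\gamma|\le C\gamma$.
\end{hypA}

In both models three edges meet at an interior vertex $O$. We label them $0,1,2$ in such a way that their coefficients at $O$ satisfy $\alpha_0=\alpha_1+\alpha_2$. Edge $0$ is called the trunk, and the other two the branches. The level component over $O$ consists of two segments (N) or two homoclinic loops (A), denoted by $C_1,C_2$. Put
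\begin{gather*}
j_O(f)=d_1f(O)-d_2f(O),\qquad m_i(\varphi)=\frac1{\alpha_i}\int_{C_i}\varphi\,|\nabla\HH|\,\ud l,\\
\omega_O=\frac{\alpha_1\alpha_2}{2\alpha_0},\qquad \fm_O=\omega_O(m_1-m_2).
\end{gather*}
The gluing condition gives
\begin{equation}\label{eq:jump}
\frac12\sum_{i=1}^2\alpha_i\big(d_if(O)+d_0f(O)\big)m_i=j_O(f)\,\fm_O .
\end{equation}
With $\zeta$ the Riemann zeta function, define the positive number
\begin{equation}\label{eq:rho}
\varrho_O=\begin{cases}\dfrac1\pi\big(\alpha_0\log\alpha_0-\alpha_1\log\alpha_1-\alpha_2\log\alpha_2\big)&\text{under Hypothesis N},\\[8pt]
\dfrac{|\zeta(1/2)|}{\sqrt{2\pi}}\big(\sqrt{\alpha_1}+\sqrt{\alpha_2}-\sqrt{\alpha_0}\big)&\text{under Hypothesis A}.\end{cases}
\end{equation}
Sums over $O$ always run over the interior vertices.

\subsection{Projection and multiscale SPDE}
Let $H=L^2(D,\gamma\,\ud x)$, with norm $\|\cdot\|$. Averaging over $C_k(z)$ against $T_k^{-1}|\nabla\HH|^{-1}\ud l$ defines the orthogonal projection $P$ onto the functions on $\Gamma$. Put $S_\delta(t)=e^{tL_\delta}$ and $S_0(t)=e^{t\bar L}P$.

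\begin{assumption}\label{asp:S}
(i) $e^{t\bar L}$ is a $C_0$-semigroup on $PH$.

(ii) The $S_\delta$, $\delta>0$, are $C_0$-semigroups on $H$, bounded on $[0,T]$ uniformly in $\delta$. For all $f\in H$ and $\tau>0$, $S_\delta(t)f\to S_0(t)f$ uniformly on $[\tau,T]$ as $\delta\to0$.
\end{assumption}

This is the framework of \cite{CS25}, without its compactness assumption. It holds under Hypothesis N \cite[Corollary 5.3]{CF17}. Under Hypothesis A it holds, for the weights used in \cite{CS25}, if the $T_k'$ have finitely many zeros; see \cite{CF19} and \cite[section 1]{CX21}.

As in \cite{CS25}, $b$ and $g$ are globally Lipschitz continuous and $\fu\in H$. The Wiener process $\mathcal W$ is cylindrical on a Hilbert space $\mathcal U_0$ whose orthonormal basis satisfies $\sup_x\sum_ie_i(x)^2<\infty$. Thus $u\mapsto[\phi\mapsto g(u)\phi]$ is Lipschitz from $H$ into the Hilbert--Schmidt operators $\mathcal L_2(\mathcal U_0,H)$. For $\delta\ge0$ and $\epsilon\ge0$, let $u^\epsilon_\delta$ be the unique solution of
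\[
u^\epsilon_\delta(t)=S_\delta(t)\fu+S_\delta*b(u^\epsilon_\delta)(t)+\sqrt\epsilon\int_0^tS_\delta(t-s)g(u^\epsilon_\delta(s))\,\ud\mathcal W(s).
\]
The case $\delta=0$ is \eqref{eq:graph}, so that $u_0^0=\bar u$.

\subsection{Connections between the resolvents}
Assume Hypothesis N or A, and let $V=\{\varphi\in H:|\nabla\varphi|\in H\}$. A tilde marks the same spaces with the weight $1/\gamma$, and $\pair\cdot\cdot$ is the pairing given by Lebesgue measure. The dual of $\tilde V$ is denoted by $V_{-1}$, with norm $\|\cdot\|_{-1}$.

Fix $\mu_0\ge1$ large. For $\mu\ge\mu_0$, the function $u=R_0f=R_0(\mu)f:=(\mu-\bar L)^{-1}Pf$ is the unique element of $V\cap PH$ for which the functional
\[
\pair{\ell_f}\varphi:=\pair{f-\mu u}\varphi-\tfrac12\pair{\nabla u}{\nabla\varphi},\qquad\varphi\in\tilde V,
\]
vanishes on $\tilde V\cap P\tilde H$. The form is coercive. Hence $e^{t\bar L}$ is analytic (see also \cite[Theorem 3.3]{CKS26}), $A=\mu_0-\bar L$ has fractional powers on $PH$, and
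\[
\mu\|u\|+\mu^{1/2}\|\nabla u\|+\|\bar Lu\|\le C\|f\|.
\]
The same holds in the tilde spaces, where we denote the domain of $\bar L$ by $\tilde{\mathcal D}$.

At distance $d$ from an interior vertex, $\alpha_k\asymp1$ and $T_k\le C|\log d|$. Integrating $(\alpha_ku')'=2T_k\bar Lu$ over an interval of small length $a$ gives
\[
|d_ku(O)|\le Ca^{-1/2}\|\nabla u\|+C|a\log a|^{1/2}\|\bar Lu\|.
\]
Take $a\asymp\mu^{-1/2}$, respectively $a\asymp t^{1/2}$. For every $\nu\in(0,\frac12)$ we obtain
\begin{equation}\label{eq:jbound}
|j_O(R_0(\mu)f)|\le C\mu^{-\nu/2}\|f\|,\qquad |j_O(S_0(t)f)|\le Ct^{\nu/2-1}\|f\|\quad(0<t\le T).
\end{equation}
By semilinear parabolic theory \cite[Chapter 3]{He81}, $\bar u(t)\in\Dom(\bar L)$ for $t>0$. By \eqref{eq:jbound}, $j_O(\bar u(\cdot))$ is continuous and integrable on $(0,T]$.

The resolvent $R_\delta=R_\delta(\mu)=(\mu-L_\delta)^{-1}$ maps $V_{-1}$ into $V$. Its transpose $\tilde R_\delta$ is the resolvent in the tilde spaces, with $\bv$ replaced by $-\bv$ in model A (see section \ref{S:FA}). The fast part of $L_\delta$ annihilates $R_0f$. Therefore
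\[
K_\delta(\mu)f:=R_\delta f-R_0f=R_\delta\ell_f .
\]
Likewise $\tilde R_\delta\tilde f=R_0\tilde f+\tilde R_\delta\ell_{\tilde f}$ for $\tilde f\in\tilde H$. Since $\pair{\ell_f}{R_0\tilde f}=0$, we arrive at
\begin{equation}\label{eq:second}
\pair{K_\delta(\mu)f}{\tilde f}=\pair{\ell_{\tilde f}}{R_\delta\ell_f}.
\end{equation}
We define the regular part $F_f$ of $\ell_f$ by
\begin{equation}\label{eq:F}
\ell_f=\sum_Oj_O(R_0f)\,\fm_O+F_f .
\end{equation}

\section{Main results}\label{S:MR}
A family $\mathbf X^\epsilon$ satisfies the LDP with speed $\lambda(\epsilon)^2$ and rate function $I$ if, for each Borel set $B$, all limit points of $\lambda(\epsilon)^{-2}\log\mathbb P(\mathbf X^\epsilon\in B)$ lie in $[-\inf_{B^\circ}I,-\inf_{\bar B}I]$. The rate function is good if its sublevel sets are compact. Let $\psi(\epsilon)\ge0$ tend to $0$, let $r(\epsilon)=\sqrt\epsilon\lambda(\epsilon)$, and put
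\[
X^\epsilon=\frac{u^\epsilon_{\psi(\epsilon)}-u^0_{\psi(\epsilon)}}{r(\epsilon)}.
\]
We distinguish two regimes, each with its skeleton equation for $\phi\in L^2(0,T;\mathcal U_0)$.
\begin{enumerate}
\item[(I)] Large deviations: $r\equiv1$, and $Y^\phi=S_0*\big[b(\bar u+Y^\phi)-b(\bar u)+g(\bar u+Y^\phi)\phi\big]$.
\item[(II)] Moderate deviations: $\lambda\to\infty$, $r\to0$, $b\in\mathcal C^1$, and $Y^\phi=S_0*\big[b'(\bar u)Y^\phi+g(\bar u)\phi\big]$.
\end{enumerate}
For $\tau\in[0,T)$ and $x\in\mathcal C([\tau,T];H)$, set
\[
J_\tau(x)=\inf\Big\{\frac12\int_0^T\|\phi(s)\|_{\mathcal U_0}^2\,\ud s:\ x=Y^\phi|_{[\tau,T]}\Big\}.
\]

\begin{theorem}\label{thm:dev}
Let Assumption \ref{asp:S} hold and $\fu\in H$. In both regimes, $X^\epsilon$ satisfies the LDP on $\mathcal C([0,T];H)$ with speed $\lambda(\epsilon)^2$ and good rate function $J_0$. If $\psi\equiv0$, only Assumption \ref{asp:S}(i) is needed.
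\end{theorem}

The choice $\psi\equiv0$ gives \cite[Theorems 3.3 and 3.5]{CS25}. Regime (I) gives \cite[Theorem 3.4]{CS25}, since $u_\delta^0\to\bar u$ on $[\tau,T]$ for $\tau>0$. From now on we are in regime (II), with $\psi>0$, and we turn to \eqref{eq:U}.

\begin{theorem}\label{thm:crit}
Let Assumption \ref{asp:S} hold and $\tau\in(0,T)$. Then $U^\epsilon$ satisfies an LDP on $\mathcal C([\tau,T];H)$, with speed $\lambda(\epsilon)^2$ and some good rate function, if and only if $(u^0_{\psi(\epsilon)}-\bar u)/r(\epsilon)$ has a limit $x_0$ in that space. The rate function is then $J_\tau(\cdot-x_0)$.
\end{theorem}

To compute this limit we impose the following.

\begin{assumption}\label{asp:model}
One of the following holds:
\begin{enumerate}
\item[(N)] Hypothesis N, with an arbitrary $\fu\in L^2(D)$;
\item[(A)] Hypothesis A and Assumption \ref{asp:S}, with $\fu\in\Dom(A^\sigma)\subset PH$ for some $\sigma\in(\frac12,1]$.
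\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:exp}
Let Assumption \ref{asp:model} hold and $b\in\mathcal C^1$. There is a unique $w\in L^1(0,T;PH)\cap\mathcal C((0,T];PH)$ such that, for all $p\in\tilde{\mathcal D}$ and $t\in(0,T]$,
\begin{equation}\label{eq:w}
\pair{w(t)}p=\int_0^t\Big(\pair{w}{\bar Lp+b'(\bar u)p}+\sum_O\omega_O\varrho_O\,j_O(\bar u)\,j_O(p)\Big)\ud s .
\end{equation}
Moreover, $\delta^{-\beta}(u^0_\delta-\bar u)\to w$ in $\mathcal C([\tau,T];H)$ for every $\tau\in(0,T)$.
\end{theorem}

Equation \eqref{eq:w} is the weak form of $\partial_tw=\bar Lw+b'(\bar u)w$, $w(0)=0$, with the usual flux condition. Continuity at $O$ is replaced by the conditions
\[
w_1-w_2=\varrho_O\,j_O(\bar u),\qquad\alpha_0w_0=\alpha_1w_1+\alpha_2w_2
\]
on the limits $w_k$ along the three edges. Our main result is the following.

\begin{theorem}\label{thm:sharp}
Let Assumption \ref{asp:model} hold and $\tau\in(0,T)$. All LDPs below are on $\mathcal C([\tau,T];H)$, with speed $\lambda(\epsilon)^2$.
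\begin{enumerate}
\item[(i)] If $\psi(\epsilon)^\beta/r(\epsilon)\to\varkappa\in[0,\infty)$, then $U^\epsilon$ satisfies the LDP with good rate function $J_\tau(\cdot-\varkappa w)$.
\item[(ii)] Suppose that $j_O(\bar u(t))\ne0$ for some interior vertex $O$ and some $t\in[\tau,T]$. If $\psi(\epsilon)^\beta/r(\epsilon)$ has no finite limit, then $U^\epsilon$ satisfies no LDP with a good rate function. For different values of $\varkappa$, the rate functions in (i) are finite on disjoint sets. In particular, $U^\epsilon$ satisfies the LDP with rate function $J_\tau$ if and only if
\[
\psi(\epsilon)^\beta=o\big(\sqrt\epsilon\,\lambda(\epsilon)\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The condition in (ii) holds for all small $\tau$ if $\fu\in\Dom(\bar L)$ and $j_O(\fu)\neq0$. If all $j_O(\bar u)$ vanish identically, for instance if $\Gamma$ has no interior vertex, then $w=0$. In that case (i) gives the MDP whenever $\psi^\beta/r$ converges, and we do not compute the exact threshold. Some restriction on $\fu$ is unavoidable in model A (Proposition \ref{prop:counter}), but we do not know whether $\fu\in PH$ would suffice. Channels with degenerate vertical tangencies are covered only by Theorems \ref{thm:dev} and \ref{thm:crit}.
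\end{remark}

The geometry enters the proofs through the next proposition.

\begin{proposition}\label{prop:J}
Assume Hypothesis N or A, and fix $\nu\in(0,\frac12)$. Let $O,O'$ be interior vertices, and let $f,\tilde f$ lie in the unit balls of $H,\tilde H$. For $\mu_0\le\mu\le\delta^{-\beta/(1-\nu)}$,
\begin{equation}\label{eq:J1}
\begin{gathered}
|\pair{\fm_{O'}}{R_\delta\fm_O}|\le C\delta^\beta,\qquad |\pair{F_{\tilde f}}{R_\delta F_f}|\le\delta^{2\beta}\Lambda,\\
|\pair{\fm_O}{R_\delta F_f}|+|\pair{F_{\tilde f}}{R_\delta\fm_O}|\le\delta^{3\beta/2}\Lambda .
\end{gathered}
\end{equation}
For fixed $\mu\ge\mu_0$,
\begin{equation}\label{eq:J2}
\lim_{\delta\to0}\delta^{-\beta}\pair{\fm_{O'}}{R_\delta\fm_O}=\omega_O\varrho_O\mathbf 1_{\{O=O'\}}.
\end{equation}
\end{proposition}

In both proofs of \eqref{eq:J2} we work near $O'$, and $\alpha_i,C_i,m_i$ refer to that vertex. We put
\begin{equation}\label{eq:ci}
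c_1=\frac{\omega_{O}}{\alpha_1}\mathbf 1_{\{O=O'\}},\qquad c_2=-\frac{\omega_{O}}{\alpha_2}\mathbf 1_{\{O=O'\}},\qquad\text{so that}\quad 2(c_1-c_2)=\mathbf 1_{\{O=O'\}} .
\end{equation}

\section{Reaction diffusion equation on narrow domain}\label{S:ND}
In this section we prove Proposition \ref{prop:J} under Hypothesis N. Put $\nabla_\delta=(\partial_1,\delta^{-1}\partial_2)$ and $\|\varphi\|_\delta^2=\|\varphi\|^2+\|\nabla_\delta\varphi\|^2$.

Over the edge $I_k$, the domain is a channel $y^-(z)<x_2<y^+(z)$ of width $\alpha_k=T_k$. If $d$ is the distance from $z$ to the ends of $I_k$, then $|(y^\pm)'|\le Cd^{-1/2}$. Near an exterior vertex, $\alpha_k\asymp d^{1/2}$. The walls of a trunk are smooth up to the vertex.

\subsection{Estimates of the residual}
\begin{lemma}\label{lem:N}
For $\mu\ge\mu_0$ and $\varphi\in V$,
\[
|\pair{F_f}\varphi|\le\delta\Lambda\|f\|\|\varphi\|_\delta,\qquad|\pair{\fm_O}\varphi|\le C\delta^{1/2}\|\varphi\|_\delta .
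\]
\end{lemma}
\begin{proof}
We may take $\varphi$ smooth on $\bar D$. Let $u=R_0f$. Integrating $(\alpha_ku')'=2\alpha_k\bar Lu$ from an exterior vertex gives $|u'|\le Cd^{1/4}\|\bar Lu\|$ there. Elsewhere $\alpha_k$ is bounded below, and therefore $\|u'\|_\infty\le C\|f\|$.

Let $\varphi^\pm(z)=\varphi(z,y^\pm(z))$. Then
\[
\int_{C_k(z)}\partial_1\varphi\,\ud x_2=\alpha_k(P\varphi)'-(y^+)'(\varphi^+-P\varphi)+(y^-)'(\varphi^--P\varphi).
\]
Insert this into $\ell_f$, and integrate $\alpha_ku'(P\varphi)'$ by parts. At an interior vertex, $P\varphi$ has the limit $m_i(\varphi)$ along branch $i$, and the limit $(\alpha_1m_1+\alpha_2m_2)(\varphi)/\alpha_0$ along the trunk. By \eqref{eq:jump}, the endpoint terms add up to $\sum_Oj_O(u)\pair{\fm_O}\varphi$. Hence
\[
\pair{F_f}\varphi=\pair f{\varphi-P\varphi}+\frac12\sum_k\int_{I_k}u'\big[(y^+)'(\varphi^+-P\varphi)-(y^-)'(\varphi^--P\varphi)\big]\ud z .
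\]
The first term is at most $C\|f\|\|\partial_2\varphi\|\le C\delta\|f\|\|\varphi\|_\delta$.

In the second term, first remove the $\delta^4$-neighborhoods of the interior vertices. On the remaining set, $\int\alpha_k|(y^\pm)'|^2\ud z\le C|\log\delta|$. Since $|\varphi^\pm-P\varphi|\le\alpha_k^{1/2}\|\partial_2\varphi\|_{L^2(C_k(z))}$, this part is at most $\delta\Lambda\|f\|\|\varphi\|_\delta$. The walls over the removed neighborhoods have length $O(\delta^2)$, and $|(y^\pm)'|\ud z\le\ud l$. The trace inequalities on $\partial D$ and on vertical segments bound their contribution by $C\delta\|f\|\|\varphi\|_V$.

For the second estimate, straighten the trunk near $O$ by a change of variables which is affine in $x_2$. Then $\pair{\fm_O}\varphi=n(0)$, where $n(z)=\int_0^1\varphi(z,y)k(y)\ud y$ and $k$ is bounded with mean zero. We have $\|n\|_{L^2}\le C\|\partial_2\varphi\|\le C\delta\|\varphi\|_\delta$ and $\|n'\|_{L^2}\le C\|\varphi\|_\delta$. It remains to use $|n(0)|^2\le C\|n\|_{L^2}\|n\|_{W^{1,2}}$.
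\end{proof}

The energy estimate gives $\|R_\delta\ell\|_\delta\le C\sup_{\|\varphi\|_\delta\le1}\pair\ell\varphi$. Thus Lemma \ref{lem:N} proves \eqref{eq:J1}.

\subsection{Narrow domain asymptotics at a vertex}
\begin{proof}[Proof of \eqref{eq:J2} under Hypothesis N]
Let $\Phi=R_\delta\fm_O$, so that $\|\Phi\|_\delta\le C\delta^{1/2}$. Place the tangency point of $O'$ at the origin, with the branches on the right and branch $1$ on top. Set $W_\delta(s,y)=\delta^{-1}(\Phi(\delta s,y)-k_\delta)$, with a constant $k_\delta$. The rescaled domains converge locally to the slit strip
\[
\Omega=\big(\R\times(-\alpha_2,\alpha_1)\big)\setminus\big([0,\infty)\times\{0\}\big),
\]
and $\int|\nabla W_\delta|^2\le\delta^{-1}\|\Phi\|_\delta^2\le C$. Choose $k_\delta$ so that $W_\delta$ has mean zero on a fixed ball in $\Omega$.

Along a subsequence, $W_\delta\rightharpoonup W$ in $W^{1,2}_{\rm loc}(\Omega)$, with $\nabla W\in L^2(\Omega)$. After straightening the trunk, weak convergence holds in $W^{1,2}$ on all of $\{-1<s<0\}$. Taking traces at $s=0$ gives
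\[
\delta^{-1}\pair{\fm_{O'}}\Phi\to\omega_{O'}(m_1-m_2)(W).
\]

Let $Z$ be Lipschitz for the path metric of $\Omega$, and constant far out in each of the three arms. Extend it by reflection across the outer walls. Test the equation of $\Phi$ with $Z(x_1/\delta,x_2)\chi(x_1)$, where $\chi$ is a fixed cutoff near $O'$. This is a legitimate test function, because the slit lies outside $D$ near the origin. The terms containing $\mu$ or $\chi'$ are $O(\delta^{1/2})$. In the limit,
\begin{equation}\label{eq:cellN}
\frac12\int_\Omega\nabla W\cdot\nabla Z=\sum_{i=1}^2c_i\int_{C_i}Z\,\ud y .
\end{equation}
Such $Z$ are dense among the functions of finite energy, so \eqref{eq:cellN} determines $W$ up to a constant. If $O'\ne O$, then $W$ is constant and we are done.

Let $O'=O$, and put $p_1=\alpha_1/\alpha_0$, $p_2=-\alpha_2/\alpha_0$. The Schwarz--Christoffel map
\[
s+\mathrm iy=\mathrm i\alpha_1-\frac1\pi\sum_{i=1}^2\alpha_i\log\frac{\xi-p_i}{|p_i|}
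\]
sends the half plane $\operatorname{Im}\xi>0$ onto $\Omega$, and $\xi=0$ to the tip of the slit. Since $p_1-p_2=1$, we have $s+\varrho_O=-\frac{\alpha_i}\pi\log|\xi-p_i|+O(|\xi-p_i|)$ as $\xi\to p_i$. The function
\[
Y=\frac{2\omega_O}\pi\log\frac{|\xi-p_2|}{|\xi-p_1|}
\]
is harmonic and satisfies the Neumann condition. It decays exponentially in the trunk. In branch $i$ it equals $2c_i(s+\varrho_O)$ up to an exponentially small error.

Consequently, \eqref{eq:cellN} is solved by $W=Y$ in the trunk and $W=Y-2c_is$ in branch $i$. The cross-sectional mean of $Y$ in a branch is affine in $s$, so $m_i(W)=2c_i\varrho_O$. Now \eqref{eq:ci} gives \eqref{eq:J2}.
\end{proof}

\section{Fast advection asymptotics}\label{S:FA}
In this section we prove Proposition \ref{prop:J} under Hypothesis A. Put $\eta=\delta^{1/2}$ and $\|\varphi\|_\mu^2=\mu\|\varphi\|^2+\|\nabla\varphi\|^2$. Let $\sT$ be the period $T_k$, regarded as a function on $\R^2$. We use the following standard facts \cite[Chapter 8]{FW12}, \cite[section 5]{CS25}, in which $d$ is the distance to the vertex:
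\begin{itemize}
\item at an extremum, $\alpha_k\asymp d\asymp|\nabla\HH|^2$ and $T_k\asymp1$;
\item at a saddle, $\alpha_k\asymp1$ and $T_k\asymp|\log d|$;
\item at infinity, $\alpha_k\asymp z\asymp|\nabla\HH|^2$ and $T_k\asymp1$.
\end{itemize}
The divergence theorem gives $\alpha_k'=T_kP(\Delta\HH)$.

For $\ell\in V_{-1}$, the equation $(\mu-L_\delta)u=\ell$ has a unique distributional solution $u=R_\delta\ell\in V$. Moreover, $\|u\|_\mu$ is at most $C$ times the norm of $\ell$ dual to the tilde version of $\|\cdot\|_\mu$. To see this, solve the Dirichlet problem on $\{\HH<n\}$ and test with $\gamma u$. The drift term vanishes, and we let $n\to\infty$. For uniqueness, and to identify the transpose, insert cutoffs $\chi(\HH/n)$. They are annihilated by $\bv\cdot\nabla$ and have gradient $O(n^{-1/2})$. Everything in the next subsection uses only $|\nabla\gamma|\le C\gamma$, and so holds for the weight $1/\gamma$ as well.

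\subsection{Estimates of the residual}
Let $\mu_0\le\mu\le\delta^{-1/(2-2\nu)}$. We say that $\ell$ \emph{splits with size $a$ and potential $\chi$} if $\chi\in V$ has compact support and
\[
\ell=\ell_1+\delta^{-1}\bv\cdot\nabla\chi,\qquad\|\ell_1\|_{-1}+\|\chi\|_\mu\le a .
\]

\begin{lemma}\label{lem:split}
In this situation $\|R_\delta\ell\|_\mu\le Ca$. If $\tilde\ell$ splits in the tilde spaces with size $\tilde a$ and potential $\tilde\chi$, then
\[
|\pair{\tilde\ell}{R_\delta\ell}|\le Ca\tilde a+|\pair\ell{\tilde\chi}| .
\]
The same bound holds with $\pair{\tilde\ell}\chi$ in place of $\pair\ell{\tilde\chi}$.
\end{lemma}
\begin{proof}
Let $\varphi=R_\delta\ell$. The first claim follows from $(\mu-L_\delta)(\varphi+\chi)=\ell_1+(\mu-\frac12\Delta)\chi$. For the second, the equation of $\varphi$ gives
\[
\pair{\tilde\ell}\varphi=\pair{\tilde\ell_1}\varphi-\delta^{-1}\pair{\bv\cdot\nabla\varphi}{\tilde\chi}=\pair{\tilde\ell_1}\varphi-\pair{(\mu-\tfrac12\Delta)\varphi}{\tilde\chi}+\pair\ell{\tilde\chi}.
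\]
The last claim follows by transposition.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $\|f\|\le1$. Up to an error $O(\delta)$ in $V_{-1}$, $F_f$ equals a function $F$ with $\|F\|\le\Lambda$. This function splits with size $\delta^{1/2}\Lambda$, and its potential satisfies $\|\chi\|\le\delta\Lambda$.
\end{lemma}
\begin{proof}
Let $u=R_0f$. We compute $\ell_f=f-\mu u+\frac12\Delta u$ as a distribution. Finitely many points have zero capacity, so the critical points may be ignored. By \eqref{eq:jump}, the jumps of the normal derivative across the separatrices contribute $\sum_Oj_O(u)\fm_O$. Elsewhere $\Delta u=u''|\nabla\HH|^2+u'\Delta\HH$. Put $\mathsf q=\sT|\nabla\HH|^2/\alpha_k$. Eliminating $u''$ gives
\[
F_f=f-Pf+(\mathsf q-1)\bar Lu+\tfrac12u'\big(\Delta\HH-\mathsf q\,P(\Delta\HH)\big).
\]
We have $P\mathsf q=1$ and $0\le\mathsf q\le C\sT$. Also $\|u'\|\le C$. Indeed, $u'$ is bounded near the saddles. Near an extremum, $|u'|\le Cd^{-1}\int_0^d|\bar Lu|$, and Hardy's inequality applies. Elsewhere $|u'|\le C|\nabla u|$. Hence $PF_f=0$ and $\|F_f/\sT\|\le C$.

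The set $\{\sT>M\}$ is bounded and has exponentially small measure for large $M$. For a suitable $M=C|\log\delta|$,
\[
\|F_f\mathbf 1_{\{\sT>M\}}\|_{L^{3/2}}\le C\|\sT\mathbf 1_{\{\sT>M\}}\|_{L^6}\le C\delta .
\]
By the Sobolev inequality this part is $O(\delta)$ in $V_{-1}$. So is $F_f\mathbf 1_{\{\HH>n\}}$, if $n$ is large enough. Let $F=F_f\mathbf 1_{\{\sT\le M,\,\HH\le n\}}$. Then $PF=0$ and $\|F\|\le CM$.

Let $\mathsf X_t$ be the flow of $\bv$. The compactly supported function $\chi_0=\sT^{-1}\int_0^{\sT}t\,F\circ\mathsf X_t\,\ud t$ satisfies $\bv\cdot\nabla\chi_0=F$ and $\|\chi_0\|\le CM^2$. Let $\rho_\eta$ be a mollifier at scale $\eta$, and put $\chi=\delta\,\chi_0\star\rho_\eta$, where $\star$ is convolution in $\R^2$. As in the commutator lemma of \cite{DL89}, we write
\[
F-\delta^{-1}\bv\cdot\nabla\chi=(F-F\star\rho_\eta)+\operatorname{div}\big[(\bv\chi_0)\star\rho_\eta-\bv\,(\chi_0\star\rho_\eta)\big].
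\]
The field $\bv$ is globally Lipschitz, and $\gamma$ varies by a bounded factor on unit balls. Hence the right-hand side is $O(\eta M^2)$ in $V_{-1}$. Finally, $\|\chi\|\le C\delta M^2$, $\|\nabla\chi\|\le C\delta M^2/\eta$, and $\mu\le\delta^{-1}$.
\end{proof}

Fix a saddle vertex. Let $h$ be $\HH$ minus its value there, with the sign chosen so that $h>0$ on the trunk. Let $\Omega_0$ be the annulus $\{0<h<h_0\}$ lying over the trunk, with $h_0$ small. One of its boundary curves runs through $C_1$ and then $C_2$, and visits the saddle twice. We orient this curve along $-\bv$. On $C_i$ we use the parameter $\theta\in(0,\alpha_i)$ with $\ud\theta=|\nabla\HH|\ud l$.

For a function $\vartheta$ which is Lipschitz in the path metric of $\Omega_0$, put
\[
\pair{\mathfrak n_\vartheta}\varphi=\oint_{C_1\cup C_2}\varphi\,\ud\vartheta,\qquad N_\eta(\vartheta)=\sup_{0<h<2\eta}|\vartheta|+\Big(\frac1\eta\int_{0<h<2\eta}|\nabla\vartheta|^2\ud x\Big)^{1/2}.
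\]
The coarea formula shows that
\begin{equation}\label{eq:coarea}
\eta^{-1}|\nabla\HH|^2\mathbf 1_{\{0<h<2\eta\}}\,\ud x\to2\,\ud\theta\quad\text{weakly, as }\eta\to0 .
\end{equation}

\begin{lemma}\label{lem:layer}
The functional $\mathfrak n_\vartheta$ splits with size $C\eta^{1/2}N_\eta(\vartheta)$. Its potential vanishes on all separatrices and satisfies $\|\chi\|\le\delta^{3/4}\Lambda N_\eta(\vartheta)$. Moreover, $m_1-m_2=\mathfrak n_{\vartheta_*}$ for a function $\vartheta_*$ with $|\nabla\vartheta_*|\le C|\nabla\HH|$. In particular, $N_\eta(\vartheta_*)\le C$.
\end{lemma}
\begin{proof}
Let $\rho$ be smooth, with $\rho=1$ on $[0,1]$ and $\rho=0$ on $[2,\infty)$. By Stokes' theorem,
\[
\pm\pair{\mathfrak n_\vartheta}\varphi=\int_{\Omega_0}\rho(h/\eta)\,\ud\varphi\wedge\ud\vartheta+\frac1\eta\int_{\Omega_0}\varphi\,\rho'(h/\eta)\,\ud h\wedge\ud\vartheta .
\]
The first term defines $\pm\ell_1$, and its norm is at most $C\eta^{1/2}N_\eta(\vartheta)$. Since $\ud h\wedge\ud\vartheta=\pm\bv\cdot\nabla\vartheta\,\ud x$, the second is $\pm\delta^{-1}\pair{\bv\cdot\nabla\chi}\varphi$, with $\chi=\pm\eta\rho'(h/\eta)\vartheta$.

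By \eqref{eq:coarea}, $\|\nabla\chi\|\le C\eta^{1/2}N_\eta(\vartheta)$. The layer has area $O(\eta|\log\eta|)$, which gives the bound on $\|\chi\|$. Since $\nu<\frac12$, we also have $\mu^{1/2}\delta^{3/4}\Lambda\le C\eta^{1/2}$.

The boundary values of $\vartheta_*$ are $\theta/\alpha_1$ on $C_1$ and $1-\theta/\alpha_2$ on $C_2$. In Morse coordinates, with $h=y_1y_2$, their derivatives along the axes are $O(|y|)$. Extend them to each of the two quadrants of $\Omega_0$ by $\vartheta_*(y_1,0)+\vartheta_*(0,y_2)-\vartheta_*(0,0)$. Away from the saddle, take any Lipschitz extension. Glue these by a partition of unity.
\end{proof}

\begin{proof}[Proof of \eqref{eq:J1} under Hypothesis A]
The functionals involved are bounded in $V_{-1}$ and in its tilde version. So the errors in Lemma \ref{lem:reg} contribute $O(\delta)$, and we may replace $F_f,F_{\tilde f}$ by the functions $F,\tilde F$ of that lemma. Now apply Lemma \ref{lem:split}, with the sizes $C\delta^{1/4}$ for $\fm_O$ and $\delta^{1/2}\Lambda$ for $F$.

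For the pair $\fm_O,\fm_{O'}$, the extra term vanishes, because the potential is zero on the separatrices. For a mixed pair, we test $F$ or $\tilde F$ against the potential of $\fm_O$, which gives $\delta^{3/4}\Lambda$. For the pair $F,\tilde F$, the extra term is at most $\delta\Lambda$.
\end{proof}

\subsection{The boundary layer at a saddle}
The following lemma is proved in Appendix \ref{App}. We denote the Dirac mass at $s=0$ by $\boldsymbol\delta(s)$.

\begin{lemma}\label{lem:WH}
Let $c_1,c_2\in\R$. For $i=1,2$, let $W_i\in L^2_{\rm loc}((0,\alpha_i)\times\R)$ satisfy $\partial_sW_i\in L^2$ and
\begin{equation}\label{eq:cellA}
\partial_\theta W_i=\tfrac12\partial_s^2W_i+c_i\boldsymbol\delta(s).
\end{equation}
Then $W_i\in\mathcal C([0,\alpha_i];L^2_{\rm loc}(\R))$. Suppose in addition that
\begin{equation}\label{eq:match}
W_i(0,s)=W_i(\alpha_i,s)\quad(s<0),\qquad W_i(0,s)=W_{3-i}(\alpha_{3-i},s)\quad(s>0).
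\end{equation}
Then the means $m_i(W)=\alpha_i^{-1}\int_0^{\alpha_i}W_i(\theta,0)\ud\theta$ satisfy $m_1(W)-m_2(W)=2(c_1-c_2)\varrho$, where $\varrho$ is given by the second line of \eqref{eq:rho}.
\end{lemma}

\begin{proof}[Proof of \eqref{eq:J2} under Hypothesis A]
Let $\Phi=R_\delta\fm_O$. By Lemmas \ref{lem:split} and \ref{lem:layer}, for every $\vartheta$ attached to $O'$,
\begin{equation}\label{eq:Phi}
\|\Phi\|_\mu\le C\eta^{1/2},\qquad|\pair{\mathfrak n_\vartheta}\Phi|\le C\eta N_\eta(\vartheta).
\end{equation}

\emph{Step 1: compactness.} Extend $\theta$ so that it is constant along the gradient lines of $\HH$. Let $K$ be a compact subset of the two open loops. Near $K$, the pair $(\theta,h)$ is an orthogonal coordinate system. We have $\bv\cdot\nabla\theta\,\ud x=-\ud\theta\,\ud h$, and $|\nabla\theta|/|\nabla\HH|\to1$ as $h\to0$.

Put $W_\delta(\theta,s)=\eta^{-1}(\Phi(\theta,\eta s)-k_\delta)$, where $k_\delta$ is the $\ud\theta$-mean of $\Phi$ over a fixed arc, which we include in $K$. By \eqref{eq:Phi},
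\begin{equation}\label{eq:Wenergy}
\limsup_{\delta\to0}\int_{K\times[-n,n]}\big(|\partial_sW_\delta|^2+\eta^2|\partial_\theta W_\delta|^2\big)\,\ud\theta\,\ud s\le C,
\end{equation}
with $C$ independent of $K$ and $n$.

Let $k$ be bounded and supported in $K$, with total integral zero. Take for $\vartheta$ a primitive of $k$, extended as a function of $\theta$ near $K$ and by constants elsewhere. Then \eqref{eq:Phi} gives
\[
\Big|\int kW_\delta(\theta,0)\,\ud\theta\Big|\le C_K\|k\|_{L^2}.
\]
So $W_\delta(\cdot,0)$ is bounded in $L^2(K)$. Along a subsequence, $W_\delta$ converges weakly in every $L^2(K;W^{1,2}(-n,n))$. The limit is a pair $W=(W_1,W_2)$ with $\partial_sW_i\in L^2$.

\emph{Step 2: the limit problem.} Test the equation of $\Phi$ with $Z(\theta,h/\eta)$, where $Z$ is smooth and compactly supported in the open strips. The term containing $\mu$ tends to $0$. The drift term equals $-\int W_\delta\partial_\theta Z$. By \eqref{eq:Wenergy}, the diffusion term equals $\frac12\int\partial_sW_\delta\partial_sZ+o(1)$. Thus
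\begin{equation}\label{eq:weakA}
\sum_{i=1}^2\iint\big(-W_i\partial_\theta Z+\tfrac12\partial_sW_i\partial_sZ\big)\,\ud\theta\,\ud s=\sum_{i=1}^2c_i\int_0^{\alpha_i}Z(\theta,0)\,\ud\theta,
\end{equation}
which is \eqref{eq:cellA}.

Next take $Z=B(\theta)\chi(s)$, with $B$ constant near each passage through the saddle. There are two cases. Either $\chi$ is supported in $s<0$, and $B$ is smooth on the closed loop $C_i$. Or $\chi$ is supported in $s>0$, and $B$ is smooth on the closed curve that runs through both loops.

In each quadrant at the saddle, the test function is a function of $h$. It therefore contributes nothing to the drift term there. Consider the part of the layer within $\theta$-distance $a$ of the saddle. By \eqref{eq:Phi} and the coarea formula, its contribution to the diffusion term is at most
\[
C\|\nabla\Phi\|\,\eta^{-1}(a\eta)^{1/2}\le Ca^{1/2}
\]
for small $\eta$. Letting $a\to0$, we obtain \eqref{eq:weakA} for these $Z$ too. Integration by parts in $\theta$ gives \eqref{eq:match}.

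\emph{Step 3: the trace.} For small $a>0$, let $\vartheta_a=\max(a,\min(\vartheta_*,1-a))$. By \eqref{eq:coarea} and the bound $|\nabla\vartheta_*|\le C|\nabla\HH|$,
\[
\limsup_{\eta\to0}N_\eta(\vartheta_*-\vartheta_a)\le Ca^{1/2}.
\]
The measure $\ud\vartheta_a$ has total mass zero and compact support in the open loops. Hence $\eta^{-1}\pair{\mathfrak n_{\vartheta_a}}\Phi\to\oint W(\theta,0)\,\ud\vartheta_a$. Using \eqref{eq:Phi} and letting $a\to0$, we find
\[
\eta^{-1}\pair{\fm_{O'}}\Phi\to\omega_{O'}(m_1-m_2)(W).
\]
Lemma \ref{lem:WH} and \eqref{eq:ci} identify the limit, which is the same for every subsequence.
\end{proof}

\subsection{Counterexample for general initial data}
The following Hamiltonian is that of \cite[Example 2.2]{CS25}, which may be modified on a compact set.

\begin{proposition}\label{prop:counter}
Let Hypothesis A and Assumption \ref{asp:S} hold, with $\HH=|x|^2+\sqrt{1+|x|^2}-1$ for large $|x|$. Let $\gamma=(1+\HH)^{-3}$ and $b=0$. For every $\psi>0$ and $\lambda$ in regime (II), there is $\fu\in H$ for which $U^\epsilon$ satisfies no LDP on $\mathcal C([\tau,T];H)$ with speed $\lambda(\epsilon)^2$ and a good rate function.
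\end{proposition}
\begin{proof}
Take $0\neq\chi\in\mathcal C_c^\infty(1,2)$, and let $\varphi_n=\chi(|x|/n)e^{\mathrm i\arg x}$. For large $n$ we have $P\varphi_n=0$ and
\[
(L_\delta-2\mathrm i/\delta)\varphi_n=\tfrac12\Delta\varphi_n+\mathrm i\delta^{-1}(1+|x|^2)^{-1/2}\varphi_n .
\]
For fixed $\delta$, the right-hand side has norm $o(\|\varphi_n\|)$ as $n\to\infty$. Hence $\|S_\delta(T)-S_0(T)\|\ge1$ for every $\delta$. Since $r(\epsilon)\to0$, the uniform boundedness principle gives $\fu$ such that $(S_{\psi(\epsilon)}(T)-S_0(T))\fu/r(\epsilon)$ is unbounded along a sequence $\epsilon\to0$. Now apply Theorem \ref{thm:crit}.
\end{proof}

\section{Proof of main results}\label{S:Pf}
Let $\mathcal B$ be a closed ball centered at $0$ in $L^2(0,T;\mathcal U_0)$, with its weak topology. We use the criterion of \cite[Theorem 3.2]{MSZ21}, in the form recalled in \cite[Proposition 6.1]{CS25}. Write $X^\epsilon$ as a measurable function of $\mathcal W$. Let $X^{\epsilon,v}$ be the same function of $\mathcal W+\lambda(\epsilon)\int_0^\cdot v\,\ud s$. Then $X^\epsilon$ satisfies the LDP with speed $\lambda(\epsilon)^2$ and good rate function $J_0$, provided that for every $\mathcal B$:
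\begin{enumerate}
\item[\textbf{(A1)}] the map $\phi\mapsto Y^\phi$ is continuous from $\mathcal B$ to $\mathcal C([0,T];H)$;
\item[\textbf{(A2)}] $X^{\epsilon,v^\epsilon}-Y^{v^\epsilon}\to0$ in probability in $\mathcal C([0,T];H)$, for all predictable $\mathcal B$-valued $v^\epsilon$.
\end{enumerate}
We write $\|\cdot\|_{\mathcal C}$ for the norm of $\mathcal C([0,T];H)$.

\subsection{Compactness}
In this subsection Assumption \ref{asp:S} holds, and $\delta_n\ge0$ tends to $0$.

\begin{lemma}\label{lem:conv}
If $\Sigma\in L^2(0,T;\mathcal L_2(\mathcal U_0,H))$ and $\phi_n\to\phi$ in $\mathcal B$, then $\|S_{\delta_n}*(\Sigma\phi_n)-S_0*(\Sigma\phi)\|_{\mathcal C}\to0$. If $f\in L^1(0,T;H)$, then $\|(S_{\delta_n}-S_0)*f\|_{\mathcal C}\to0$.
\end{lemma}
\begin{proof}
The convolutions are bounded linear functions of $\Sigma$, uniformly in $n$. So it suffices to treat $\Sigma(s)\phi=\mathbf 1_I(s)(\phi,e)_{\mathcal U_0}x$, with $I$ an interval. Replacing $S_{\delta_n}$ by $S_0$ costs at most $C\|(S_{\delta_n}-S_0)(\cdot)x\|_{L^2(0,T;H)}$, which tends to $0$.

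The continuous function $S_0(\cdot)x$ is a uniform limit of finite sums $\sum a_i(\cdot)x_i$, with continuous scalar $a_i$. The scalar functions $t\mapsto\int_0^ta_i(t-s)\mathbf 1_I(s)(\phi_n(s),e)\ud s$ are equicontinuous and converge pointwise, hence uniformly. The second claim follows by the same density argument.
\end{proof}

\begin{lemma}\label{lem:volt}
Let $x_n=\xi_n+S_{\delta_n}*N_n(\cdot,x_n)$ and $x=\xi+S_0*N(\cdot,x)$ in $L^1(0,T;H)$, with $N_n(s,\cdot)$ uniformly Lipschitz on $H$. If $\xi_n\to\xi$ and $N_n(\cdot,x)\to N(\cdot,x)$ in $L^1(0,T;H)$, then $\|(x_n-\xi_n)-(x-\xi)\|_{\mathcal C}\to0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:conv}, the difference $e_n$ satisfies $\|e_n(t)\|\le o(1)+C\int_0^t\|e_n(s)\|\ud s$. Apply Gronwall's inequality.
\end{proof}

In particular, $u_\delta^0$ is bounded in $\mathcal C([0,T];H)$, and converges to $\bar u$ uniformly on each interval $[\tau,T]$ with $\tau>0$.

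\subsection{Proof of Theorem \ref{thm:dev}}
Write $\delta=\psi(\epsilon)$ and $r=r(\epsilon)$, and set
\[
N_\epsilon(s,x)=\frac{b(u^0_\delta(s)+rx)-b(u_\delta^0(s))}r,\qquad G_\epsilon(s,x)\phi=g(u_\delta^0(s)+rx)\phi .
\]
Write the skeleton equation as $Y^\phi=S_0*[N(Y^\phi)+G(Y^\phi)\phi]$. These maps take values in $H$ and in $\mathcal L_2(\mathcal U_0,H)$. They are Lipschitz in $x$ and of linear growth, uniformly in $s$ and $\epsilon$.

For $s>0$ and $x\in H$, we have $N_\epsilon(s,x)\to N(s,x)$ and $G_\epsilon(s,x)\to G(s,x)$. Only $N_\epsilon$ in regime (II) needs a comment. There $N_\epsilon(s,x)=x\int_0^1b'(u_\delta^0(s)+arx)\ud a$, which converges in measure and is dominated by $C|x|$.

Let $Y_\epsilon^\phi$ solve $Y_\epsilon^\phi=S_\delta*[N_\epsilon(Y_\epsilon^\phi)+G_\epsilon(Y_\epsilon^\phi)\phi]$. If $\phi_\epsilon\to\phi$ in $\mathcal B$, Gronwall's inequality gives
\[
\|Y_\epsilon^{\phi_\epsilon}-Y^\phi\|_{\mathcal C}\le C\big\|S_\delta*[N_\epsilon(Y^\phi)+G_\epsilon(Y^\phi)\phi_\epsilon]-S_0*[N(Y^\phi)+G(Y^\phi)\phi]\big\|_{\mathcal C}.
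\]
The right-hand side tends to $0$, by dominated convergence and Lemma \ref{lem:conv}. The same argument, with $S_0,N,G$ in place of $S_\delta,N_\epsilon,G_\epsilon$, proves \textbf{(A1)}. Since $\mathcal B$ is sequentially compact, the two statements together imply
\begin{equation}\label{eq:unif}
\sup_{\phi\in\mathcal B}\|Y_\epsilon^\phi-Y^\phi\|_{\mathcal C}\to0 .
\end{equation}

By Girsanov's theorem, $X=X^{\epsilon,v}$ solves
\[
X=S_\delta*[N_\epsilon(X)+G_\epsilon(X)v]+\lambda(\epsilon)^{-1}M,\qquad M(t)=\int_0^tS_\delta(t-s)G_\epsilon(s,X(s))\,\ud\mathcal W(s).
\]
The factorization inequality \cite[Proposition 7.3]{DZ14} reads
\[
\mathbb E\sup_{s\le t}\|M(s)\|^4\le C\,\mathbb E\int_0^t\|G_\epsilon(s,X(s))\|_{\mathcal L_2}^4\,\ud s,
\]
with a constant depending only on $T$ and on the bound for the semigroup. Together with Gronwall's inequality, it gives $\mathbb E\|X\|_{\mathcal C}^4+\mathbb E\|M\|_{\mathcal C}^4\le C$, uniformly in $\epsilon$ and $v$. A pathwise application of Gronwall's inequality gives $\|X-Y_\epsilon^v\|_{\mathcal C}\le C\lambda(\epsilon)^{-1}\|M\|_{\mathcal C}$. With \eqref{eq:unif}, this proves \textbf{(A2)}. \qed

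\subsection{Proof of Theorem \ref{thm:crit}}
We work in $\mathcal C([\tau,T];H)$, where $X^\epsilon$ satisfies the LDP with good rate function $J_\tau$. We have $U^\epsilon=X^\epsilon+x^\epsilon$, with the deterministic path $x^\epsilon=(u^0_{\psi(\epsilon)}-\bar u)/r(\epsilon)$. If $x^\epsilon\to x_0$, then $U^\epsilon$ and $X^\epsilon+x_0$ are exponentially equivalent. This proves sufficiency.

Conversely, let $U^\epsilon$ satisfy an LDP with a good rate function. That function vanishes at some $x_0$. So, for every $a>0$,
\[
\lambda(\epsilon)^{-2}\log\mathbb P(\|U^\epsilon-x_0\|<a)\to0 .
\]
Suppose that $\|x^\epsilon-x_0\|\ge2a$ along a sequence. Then this probability is at most $\mathbb P(\|X^\epsilon\|\ge a)$. But $\|Y^\phi\|_{\mathcal C}\le C\|\phi\|_{L^2}$, so that $J_\tau\ge ca^2$ on $\{\|x\|\ge a\}$. The upper bound for $X^\epsilon$ gives a contradiction. Hence $x^\epsilon\to x_0$. \qed

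\subsection{Proof of Theorem \ref{thm:exp}}
We begin with the expansion of the resolvent.

\begin{lemma}\label{lem:K}
Assume Hypothesis N or A. For $\nu\in(0,\frac12)$ and all $\mu\ge\mu_0$,
\begin{equation}\label{eq:K}
\|K_\delta(\mu)\|_{\mathcal L(H)}\le C\delta^\beta\mu^{-\nu}.
\end{equation}
For fixed $\mu$, $\delta^{-\beta}K_\delta(\mu)$ converges in $\mathcal L(H)$ to the operator $\mathcal K=P\mathcal KP$ defined by
\[
\pair{\mathcal Kf}{\tilde f}=\sum_O\omega_O\varrho_O\,j_O(R_0f)\,j_O(R_0\tilde f).
\]
\end{lemma}
\begin{proof}
If $\mu>\delta^{-\beta/(1-\nu)}$, then \eqref{eq:K} follows from $\|K_\delta(\mu)\|\le C/\mu$. Otherwise, insert \eqref{eq:F} into \eqref{eq:second}. By \eqref{eq:jbound} and \eqref{eq:J1},
\[
\|K_\delta(\mu)\|\le C\delta^\beta\mu^{-\nu}+\delta^{3\beta/2}\mu^{-\nu/2}\Lambda+\delta^{2\beta}\Lambda .
\]
The first term dominates, since $\mu^\nu\le\delta^{-\beta\nu/(1-\nu)}$ and $\nu/(1-\nu)<1$. The same expansion and \eqref{eq:J2} give the limit.
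\end{proof}

For $f\in H$ and $h\in\mathcal C([0,T];PH)$, put
\[
\bar v=S_0(\cdot)f+S_0*h,\qquad\Xi_\delta=\delta^{-\beta}\big[(S_\delta-S_0)(\cdot)f+(S_\delta-S_0)*h\big].
\]
We call the pair $(f,h)$ \emph{admissible} if $\Xi_\delta$ converges, in $L^1(0,T;H)$ and locally uniformly on $(0,T]$, to a $PH$-valued function $\Xi$ such that
\begin{equation}\label{eq:Xi}
\pair{\Xi(t)}p=\int_0^t\Big(\pair\Xi{\bar Lp}+\sum_O\omega_O\varrho_O\,j_O(\bar v)\,j_O(p)\Big)\ud s,\qquad p\in\tilde{\mathcal D}.
\end{equation}
Here $j_O(\bar v)$ is obtained by applying $j_O$ under the integral sign. By \eqref{eq:jbound}, it depends continuously on $(f,h)$ as an element of $L^1(0,T)$. Admissible pairs form a linear space. We shall show that $(\fu,b(\bar u))$ is admissible.

\emph{Step 1: regular pairs.} Suppose that $f\in PH$ and $\bar v\in W^{1,1}(0,T;\Dom(\bar L))$. Let $\mu\ge\mu_0$, and put $y=(\mu-\bar L)\bar v$ and $K=K_\delta(\mu)$. The function $R_\delta y=\bar v+Ky$ satisfies
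\[
(\partial_t-L_\delta)R_\delta y=h+K(y'-\mu y).
\]
Duhamel's formula gives
\begin{equation}\label{eq:duh}
\delta^\beta\Xi_\delta(t)=Ky(t)-S_\delta(t)Ky(0)+S_\delta*K(\mu y-y')(t).
\end{equation}
By Lemmas \ref{lem:K} and \ref{lem:conv}, $\Xi_\delta$ converges in the required sense to
\[
\Xi=\mathcal Ky-S_0(\cdot)\mathcal Ky(0)+S_0*\mathcal K(\mu y-y').
\]
We have $\Xi(0)=0$ and $\frac{\ud}{\ud t}\pair\Xi p=\pair\Xi{\bar Lp}+\pair{\mathcal Ky}{(\mu-\bar L)p}$. This is \eqref{eq:Xi}, so $(f,h)$ is admissible.

\emph{Step 2: model N.} The operators are self-adjoint, so $\|R_\delta(z)\|\le C/|z|$ for $|\arg z|\le3\pi/4$ and $\delta\ge0$. With $\mu=|z|$, the resolvent identity gives
\[
R_\delta(z)-R_0(z)=\big(1+(\mu-z)R_\delta(z)\big)K_\delta(\mu)\big(1+(\mu-z)R_0(z)\big).
\]
By \eqref{eq:K}, the left-hand side has norm at most $C\delta|z|^{-\nu}$. Integrate it against $e^{zt}$ over the boundary of $\{|\arg z|<3\pi/4,\ |z|>\mu_0\}$. We obtain
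\begin{equation}\label{eq:semiN}
\|S_\delta(t)-S_0(t)\|\le C\delta t^{\nu-1},\qquad0<t\le T .
\end{equation}
Thus $\|\Xi_\delta(t)\|\le Ct^{\nu-1}(\|f\|+\|h\|_{\mathcal C})$, and the space of admissible pairs is closed. By Step 1 it contains $\Dom(\bar L^2)\times\mathcal C^1([0,T];\Dom(\bar L))$. Hence it contains every pair with $f\in PH$.

Next, since $\mathcal K(1-P)=0$,
\[
\|S_\delta(t)(1-P)\|\le\|(\mu_0-L_\delta)S_\delta(t)\|\,\|K_\delta(\mu_0)(1-P)\|\le t^{-1}o(\delta).
\]
Together with \eqref{eq:semiN}, this shows that $((1-P)f,0)$ is admissible, with $\Xi=0$. So every pair is admissible.

\emph{Step 3: model A.} For $f\in\Dom(A^\sigma)$, write
\[
f=\frac12\int_0^\infty f_a\,\frac{\ud a}a,\qquad f_a=a^3A^3e^{-aA}f .
\]
By analyticity, for $k=0,1,2$ and $s\le T$,
\[
\|A^kS_0(s)f_a\|\le Ca^3(a+s)^{\sigma-k-3}e^{-ca}\|A^\sigma f\| .
\]
Apply \eqref{eq:duh} to the pair $(f_a,0)$, with $\mu=\mu_0+1/a$. Then $y=(a^{-1}+A)S_0(\cdot)f_a$, and
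\[
\|y\|_{\mathcal C}+\int_0^T(\mu\|y\|+\|y'\|)\,\ud s\le Ca^{\sigma-1}e^{-ca}\|A^\sigma f\| .
\]
Choose $\nu\in(1-\sigma,\frac12)$. By \eqref{eq:K},
\[
\sup_{t\le T}\|(S_\delta(t)-S_0(t))f\|\le C\delta^{1/2}\|A^\sigma f\|\int_0^\infty a^{\nu+\sigma-1}e^{-ca}\frac{\ud a}a\le C\delta^{1/2}\|A^\sigma f\| .
\]
Since $\Dom(A^2)$ is dense in $\Dom(A^\sigma)$, Step 1 shows that $(\fu,0)$ is admissible.

It remains to treat $(0,h)$ with $h=b(\bar u)$. The operator $\bar L$ is the sum of a self-adjoint operator with form domain $V\cap PH$ and a term which is bounded from that space into $PH$. So it has maximal $L^2$-regularity for initial data in $V\cap PH$.

Now $\fu\in V$, because $\sigma>\frac12$ and $\|\nabla u\|^2\le C\|u\|\|Au\|$. Hence $\bar u$ and $h$ belong to $W^{1,2}(0,T;PH)$, and $h(0)=b(\fu)\in V\cap PH$. It follows that
\[
(S_0*h)'=S_0(\cdot)h(0)+S_0*h'\in L^2(0,T;\Dom(\bar L)),
\]
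and Step 1 applies.

\emph{Step 4: the nonlinear term.} Let $\Xi_\delta$ and $\Xi$ correspond to the admissible pair $(\fu,b(\bar u))$, for which $\bar v=\bar u$. The function $w_\delta=\delta^{-\beta}(u_\delta^0-\bar u)$ solves
\[
w_\delta=\Xi_\delta+S_\delta*(B_\delta w_\delta),\qquad B_\delta=\int_0^1b'\big(\bar u+a(u^0_\delta-\bar u)\big)\ud a .
\]
The multipliers $B_\delta$ are uniformly bounded and converge to $b'(\bar u)$ in measure. Let $w\in L^1(0,T;PH)$ be the solution of $w=\Xi+S_0*(b'(\bar u)w)$. By Lemma \ref{lem:volt}, $w_\delta\to w$ locally uniformly on $(0,T]$. Equation \eqref{eq:w} follows from \eqref{eq:Xi}.

Finally, the difference $e$ of two solutions of \eqref{eq:w} is a weak solution of the homogeneous equation. Testing with $p=R_0\tilde f$ shows that $R_0e$ is a strong solution with source $R_0(b'(\bar u)e)$. Hence $e=S_0*(b'(\bar u)e)$, and $e=0$ by Gronwall's inequality. \qed

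\subsection{Proof of Theorem \ref{thm:sharp}}
By Theorem \ref{thm:exp}, in $\mathcal C([\tau,T];H)$,
\begin{equation}\label{eq:center}
\frac{u^0_{\psi(\epsilon)}-\bar u}{r(\epsilon)}=\frac{\psi(\epsilon)^\beta}{r(\epsilon)}\big(w+o(1)\big).
\end{equation}
So (i) follows from Theorem \ref{thm:crit}.

Under the hypothesis of (ii), we claim that $J_\tau(w)=\infty$. Suppose instead that $w=Y^\phi$ on $[\tau,T]$. Compare \eqref{eq:w} with the weak form of the skeleton equation. For $\tau\le t_1<t_2\le T$ and $p\in\tilde{\mathcal D}$, this gives
\[
\sum_{O'}\omega_{O'}\varrho_{O'}\,j_{O'}(p)\int_{t_1}^{t_2}j_{O'}(\bar u)\,\ud s=\int_{t_1}^{t_2}\pair{g(\bar u)\phi}p\,\ud s .
\]
Let $\chi$ be a smooth cutoff which equals $1$ near $0$, and let $d$ be the distance from $O$. On branch $i$ at $O$, put
\[
p_n=(-1)^{i+1}\chi(nd)\int_0^d\frac{\ud a}{\alpha_i(a)},
\]
and let $p_n=0$ elsewhere. For large $n$ we have $p_n\in\tilde{\mathcal D}$, $j_O(p_n)=\alpha_1^{-1}+\alpha_2^{-1}$, and $j_{O'}(p_n)=0$ for $O'\neq O$. Moreover, $p_n\to0$ in $\tilde H$. Hence $\int_{t_1}^{t_2}j_O(\bar u)\,\ud s=0$ for all $t_1,t_2$. By continuity, $j_O(\bar u)$ vanishes on $[\tau,T]$, which is a contradiction.

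In particular, $w\ne0$ on $[\tau,T]$. So \eqref{eq:center} converges if and only if $\psi^\beta/r$ has a finite limit, and Theorem \ref{thm:crit} gives the first assertion of (ii). The set $\{J_\tau<\infty\}$ is a linear space which does not contain $w$. Its translates by different multiples of $w$ are therefore disjoint. The last assertion follows. \qed

\appendix
\section{Proof of Lemma \ref{lem:WH}}\label{App}
For a test function $\chi$, the $\theta$-derivative of $\int W_i\chi\,\ud s$ is in $L^2(0,\alpha_i)$. Together with $\partial_sW_i\in L^2$, this gives $W_i\in L^2(0,\alpha_i;W^{1,2}_{\rm loc})$. Also $\partial_\theta W_i\in L^2(0,\alpha_i;W^{-1,2}_{\rm loc})$, and the continuity statement follows. Below, $\star$ is convolution in $s$, and $\chi\in\mathcal C_c^\infty(\R)$ is even with integral $1$.

\emph{Step 1: behavior at $-\infty$.} Let $\bar W_i(s)$ be the mean of $W_i$ in $\theta$. By \eqref{eq:match}, $\bar W_i''=0$ on $s<0$. Since $\bar W_i'\in L^2$, we get $\bar W_i=m_i(W)$ on $s\le0$. For very negative $s$,
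\[
\big(W_i(\alpha_i,\cdot)-\bar W_i\big)\star\chi=\frac1{2\alpha_i}\int_0^{\alpha_i}\theta\,\partial_sW_i(\theta,\cdot)\star\chi'\,\ud\theta ,
\]
and the right-hand side tends to $0$ as $s\to-\infty$.

The functions $Y_i=W_i+2c_i\max(-s,0)$ are tempered solutions of $\partial_\theta Y=\frac12\partial_s^2Y$, and they still satisfy \eqref{eq:match}. Put $E=Y_1(\alpha_1,\cdot)-Y_2(\alpha_2,\cdot)$. We have just shown that
\begin{equation}\label{eq:Easym}
E\star\chi(s)=-2(c_1-c_2)s+m_1(W)-m_2(W)+o(1)\qquad(s\to-\infty).
\end{equation}
By the smoothing of the heat equation, $E$ is smooth, $E''\in L^2(\R)$, and $E'\in L^2(0,\infty)$.

\emph{Step 2: the Wiener--Hopf equation.} Let $\mathsf G_i=e^{\alpha_i\partial_s^2/2}$ and $f_i=Y_i(0,\cdot)$. Put $p=-E\mathbf 1_{\{s>0\}}$ and $q=E\mathbf 1_{\{s<0\}}$. The conditions \eqref{eq:match} say that
\[
(1-\mathsf G_1)f_1=p,\qquad(1-\mathsf G_2)f_2=-p,\qquad f_1-\mathsf G_2f_2=q .
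\]
Consequently,
\[
(1-\mathsf G_1\mathsf G_2)p=(1-\mathsf G_1)(1-\mathsf G_2)q .
\]
On $s>0$, the function $p=-\frac12\partial_s\int_0^{\alpha_1}\partial_sW_1\,\ud\theta$ is the derivative of an $L^2$ function, and $p'\in L^2$. Hence $p\in L^2$.

Use the transform $\hat f(\xi)=\int e^{-\mathrm i\xi s}f\,\ud s$, and let $\mathbb H_\pm$ be the Hardy spaces $H^2$ of the upper and lower half planes. Then $\hat p\in\mathbb H_-$, and $Q:=\widehat{q''}\in\mathbb H_++\mathbb C+\mathbb C\xi$. For almost every real $\xi$,
\[
(1+\xi^2)\hat p=-MQ,\qquad M(\xi)=\frac{1+\xi^2}{\xi^2}\,\frac{(1-e^{-\alpha_1\xi^2/2})(1-e^{-\alpha_2\xi^2/2})}{1-e^{-\alpha_0\xi^2/2}} .
\]
In a strip around $\R$, $\log M$ is holomorphic and is $O(|\xi|^{-2})$ at infinity. Hence $M=M_+M_-$, where
\[
\log M_+(\xi)=\frac1{2\pi\mathrm i}\int_\R\frac{\log M(t)}{t-\xi}\,\ud t\qquad(\operatorname{Im}\xi>0).
\]
The factors $M_\pm$ and their inverses are bounded and holomorphic on $\pm\operatorname{Im}\xi>-c$, and $M_+-1\in\mathbb H_+$.

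Thus $-M_+Q/(1-\mathrm i\xi)=C_0+k$, with a constant $C_0$ and $k\in\mathbb H_+$. The equation becomes
\[
\frac{\hat p}{M_-}-\frac{C_0+k(\mathrm i)}{1+\mathrm i\xi}=\frac{k-k(\mathrm i)}{1+\mathrm i\xi}.
\]
The left-hand side is in $\mathbb H_-$ and the right-hand side is in $\mathbb H_+$. So both vanish, $k=0$, and
\[
Q=-C_0\,\frac{1-\mathrm i\xi}{M_+}.
\]

\emph{Step 3: the constant.} The function $(q\star\chi)''$ has transform $Q\hat\chi$, and so belongs to the Schwartz class. Since $q\star\chi$ vanishes for large $s$,
\[
q\star\chi(s)=\int_s^\infty(t-s)(q\star\chi)''(t)\,\ud t=-sQ(0)+\mathrm iQ'(0)+o(1)\qquad(s\to-\infty).
\]
Comparison with \eqref{eq:Easym} gives $Q(0)=2(c_1-c_2)$ and
\[
m_1(W)-m_2(W)=\mathrm iQ'(0)=2(c_1-c_2)\big(1-\mathrm i(\log M_+)'(0)\big).
\]
From the formula for $M_+$,
\[
\mathrm i(\log M_+)'(0)=\frac1\pi\int_0^\infty\log\frac{M(t)}{M(0)}\,\frac{\ud t}{t^2}.
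\]
The factor $1+t^2$ of $M$ contributes exactly $1$. For the other factors, integrate by parts and substitute $x=\alpha t^2/2$:
\[
\int_0^\infty\log\frac{1-e^{-\alpha t^2/2}}{\alpha t^2/2}\,\frac{\ud t}{t^2}=\sqrt{\frac\alpha2}\int_0^\infty\Big(\frac1{e^x-1}-\frac1x\Big)\frac{\ud x}{\sqrt x}=\sqrt{\frac{\pi\alpha}2}\,\zeta(1/2).
\]
Since $\zeta(1/2)<0$, we conclude that $1-\mathrm i(\log M_+)'(0)=\varrho$. \qed

\end{document}
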